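\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\RR}{\widetilde{\mathcal{R}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Qu}{\breve{\QQ}_p}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
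\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cores}{cores}

\begin{document}
\title[CM cycles and a reciprocity law]{CM cycles on towers of Shimura curves,\\ and a reciprocity law for $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k\geq 2$ which comes from a definite quaternion algebra and has finite slope at $p$, and let $K$ be an imaginary quadratic subfield of that algebra in which $p$ does not split. For $p$ inert and exactly dividing the level, and $k\geq 4$ even, Masdeu expressed the first derivative of the anti-cyclotomic $p$-adic $L$-function at its exceptional zeros as the Abel-Jacobi image of a CM cycle. We prove that the whole $p$-adic $L$-function is given by the Abel-Jacobi image of a CM cycle. The form $f$ may have odd weight or a nebentypus, it need not be ordinary or new at $p$, and $p$ may ramify in $K$.

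At the exceptional zeros our classes specialize to generalized Heegner classes, and the formula for the derivative is the first order term of our identity. Outside the critical range we obtain Selmer classes whose logarithms are values of the $p$-adic $L$-function.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an imaginary quadratic field, let $p$ be a prime, and let $f$ be a newform of weight $k=n+2$ which comes from a definite quaternion algebra containing $K$. The anti-cyclotomic $p$-adic $L$-function of $f$ interpolates square roots of twisted central values of $L(f/K,s)$. One would like to know which geometric objects it measures.

The first answers concern its exceptional zeros. Suppose that $f$ has trivial character, and that $p$ divides the level exactly once and is inert in $K$. The function $L_p(f,K,s)$ of \cite{BDIS} then vanishes at the centre. Bertolini and Darmon \cite{BD} showed in weight $2$ that its derivative is the logarithm of a Heegner point on a Shimura curve whose discriminant is divisible by $p$. Iovita and Spie\ss{} \cite{IS} did the same in higher weight with Heegner cycles. Masdeu \cite{Mas} reached all the exceptional zeros. For even $k\geq 4$ he constructed a generalized Heegner cycle $\Delta$, de Rham classes $\omega_{f,j}$ and a constant $\Omega$ with
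\begin{equation}\label{eq:masdeu}
\AJ_p(\Delta-\overline\Delta)(\omega_{f,j})=\Omega^{j-n}L_p'(f,K,j+1),\qquad 0\leq j\leq n.
\end{equation}
Longo and Pati added certain anti-cyclotomic twists and derivatives in the weight direction \cite{LP2}, and treated ramified $p$ in weight $2$ \cite{LP1}. Each of these results computes a first derivative at finitely many characters.

A different source of cohomology classes is given by diagonal cycles. Castella and Do \cite{CD} relate these to the $p$-adic $L$-function when $p$ splits in $K$ and $f$ is ordinary. Marannino \cite{Mar} adapted their classes to inert $p$, but without $p$-adic interpolation.

This paper replaces \eqref{eq:masdeu} by an identity between analytic functions. We assume that:
\begin{enumerate}
\item $p$ is inert or ramified in $K$, and
\item $f$ is a newform of any weight $k\geq2$, level and character, and $\alpha$ is a nonzero $U_p$-eigenvalue of $f$ or of a $p$-stabilization of $f$.
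\end{enumerate}
The $p$-adic $L$-function $L_p(\chi)$ is built from a distribution attached to $(f,\alpha)$ on the definite quaternion algebra (Section~\ref{sec:L}). Such a distribution exists whenever $v_p(\alpha)<k-1$, and in particular in the situation of \cite{Mas}.

Let $V$ be the Galois representation of $f$. The variable $\chi$ is a $p$-adic Hecke character of $K$ for which $V\otimes\chi$ is conjugate self-dual. It may take values in any affinoid algebra $A$. The eigenvalue $\alpha$ determines a $(\varphi,\Gamma)$-module $\cD^-_\chi$ of rank one over $K_p$, and a map
\[
\partial_p\colon H^1(K,V\otimes\chi)\to H^1(\cD^-_\chi),
\]
whose target has rank $2$ over the space of characters. On the geometric side, let $X_T$ be the quotient by $K_p^\times$ of the tower of Shimura curves of discriminant divisible by $p$. It carries a local system $\LL_\chi$ and a CM cycle $Z_\chi$. The Abel-Jacobi image of this cycle is a map
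\[
\AJ(Z_\chi)\colon H^1(X_T,V\otimes\LL_\chi)\to H^1(K,V\otimes\chi).
\]
Our main result is the following (see Theorem~\ref{thm:main}).

\begin{thm*}
There are $A$-linear maps $\omega\colon H^1(\cD^-_\chi)\to H^1(X_T,V\otimes\LL_\chi)$, compatible with change of $A$, such that for all $\chi$ and all $u\in H^1(\cD^-_\chi)$:
\[
\partial_p\bigl(\AJ(Z_\chi)(\omega(u))\bigr)=L_p(\chi)\cdot u.
\]
\end{thm*}

Thus one CM cycle determines all values and all derivatives of $L_p$. We draw two consequences.

At an exceptional zero, a suitable $u$ gives the generalized Heegner class. Reducing the theorem modulo the square of the maximal ideal gives the formula for the derivative, now for all $k\geq3$, all nebentypes and all non-split $p$ (Theorem~\ref{thm:exc}). The case of odd weight was asked for in the last section of \cite{Mas}.

For $j<0$ or $j>n$ there are no generalized Heegner cycles. If $L_p(\chi)\neq0$, the theorem produces, under a condition on $\chi$ at $p$, a nonzero Bloch-Kato Selmer class whose logarithm is $L_p(\chi)$ (Corollary~\ref{cor:selmer}).

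The proof does not compute any Coleman integral. A point of $\mathbb{P}^1(\QQ_p)$ gives a map from the Drinfel'd tower to a punctured Banach-Colmez space, and $u$ is an equivariant torsor on that space. We pull $u$ back along all these maps and integrate the resulting torsors against the distribution of $f$. The integral turns out to be a global class $\omega(u)$. At a CM point the maps differ only by elements of $K_p^\times$, so the integral is $L_p(\chi)u$.

Several ideas here are borrowed. The description of the tower is due to Scholze and Weinstein \cite{SW}, and its quotient by a Borel subgroup was studied by Ludwig \cite{Lu}. The geometric form of Lubin-Tate theory is that of Fargues \cite{Fa}. The passage from forms on the definite algebra to the cohomology of the tower follows Scholze \cite{Sch2}. That forms which are not new at $p$ occur in this cohomology is shown in \cite{Pa,LSW}. Heegner classes with large coefficient systems appear, for algebras split at $p$, in \cite{Di,JLZ}.

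Sections~\ref{sec:perf} and~\ref{sec:sh} recall the Drinfel'd tower and the uniformization of Shimura curves. Section~\ref{sec:phi} proves the analyticity statement that makes the integration possible. Section~\ref{sec:coh} shows how analytic torsors on $X_T$ give global classes. Section~\ref{sec:L} defines $L_p$, and Section~\ref{sec:torsor} constructs the torsor. The main theorem and its consequences are in Section~\ref{sec:main}, and Section~\ref{sec:concl} lists what is left open.

\section{Perfectoid geometry}\label{sec:perf}

We write $C=\mathbb{C}_p$, and $\Qu$ for the completed maximal unramified extension of $\QQ_p$. We fix a large enough finite extension $L\subset C$ of $\QQ_p$, and $A$ always denotes an affinoid $L$-algebra. The cyclotomic character has Hodge-Tate weight $1$. We often use that an $L$-Banach space is isomorphic to a space of null families, so that $\ho$ commutes with kernels and preserves surjections of Fr\'echet spaces.

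\subsection{Period rings}
Let $S=\Spa(R,R^+)$ be an affinoid perfectoid space over $\overline{\mathbb{F}}_p$. A space over $\Qu$ is tacitly replaced by its tilt. Let $\BB(S)$ be the ring of functions on the space $Y_S$ of \cite[II.1]{FS}, and let $\BB_I(S)$ be the Banach algebra of functions on the closed annulus with interval of radii $I$. Its norm is the maximum of the norms on the two boundary circles. The extended Robba ring \cite{KL} with coefficients in $A$ is
\[
\RR_A(S)=\varinjlim_{\rho}\ \varprojlim_{I\subset(0,\rho]}\ \BB_I(S)\ho_{\QQ_p}A .
\]
It has a bijective $A$-linear Frobenius $\varphi$.

\begin{df}
A function from a $p$-adic manifold to $\RR_A(S)$ is \emph{pro-analytic} if locally it takes values in one term of the direct limit, and its projection to each $\BB_I(S)\ho A$ is locally $\QQ_p$-analytic.
\end{df}

Given $0\neq\alpha\in\cO_L$, consider the v-sheaf $\EE=(\BB\otimes_{\QQ_p}L)^{\varphi=\alpha}$ and the Banach space $E=\EE(C)$.

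\begin{lemma}\label{lem:BC}
\begin{enumerate}
\item The kernel of $1-\alpha^{-1}\varphi$ on $\RR_A(S)$ is $\EE(S)\ho_LA$. This map is surjective if $S$ is strictly totally disconnected.
\item Over $C$, the sheaf $\EE$ has a finite filtration with graded pieces $\underline L,\widehat\cO,\dots,\widehat\cO$. It induces a filtration of $E$ with graded pieces $L,C,\dots,C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $A=L$, the complex given by $1-\alpha^{-1}\varphi$ computes the cohomology of a line bundle of degree $i\geq0$ on the Fargues-Fontaine curve for $L$. This holds already on each Fr\'echet term of the direct limit. Over $C$ the bundle is $\cO(i\infty)$, which is filtered by the $\cO(i'\infty)$ with $0\leq i'\leq i$. The claims now follow from \cite[Propositions II.2.3 and II.2.5]{FS}, and they are preserved by $\ho_LA$.
\end{proof}

\subsection{The Drinfel'd tower}
Let $\VV=\BB^{\varphi^2=-p}$, and let $\VV^*$ be the locus of nowhere vanishing sections. The quaternion division algebra $D=\QQ_{p^2}\oplus\QQ_{p^2}\varphi$ acts on $\VV$. The alternating pairing
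\[
x\wedge y=x\varphi(y)-y\varphi(x)\in\BB^{\varphi=p}
\]
satisfies $dx\wedge dy=\nrd(d)\,x\wedge y$. It is nonzero on $\QQ_p$-independent elements of $\VV(C)$.

Let $F\subset D$ be a quadratic subfield, with norm $\Nm$, and choose $\tau\in F\setminus\QQ_p$. For $S$ over $\Qu$, let $\cM(S)$ be the set of $\QQ_p$-linear maps $\xi\colon F\to\VV(S)$ such that
\[
\det\xi=\xi(1)\wedge\xi(\tau)\quad\text{generates}\quad\QQ_p(1)\subset\BB^{\varphi=p}.
\]
Note that $\xi v=\xi(v)$ lies in $\VV^*(S)$ for $v\neq0$. The groups $D^\times$ and $\GL(F)=\GL_{\QQ_p}(F)$ act on $\cM$ by composition. If $S'$ is $S$ with its $\Qu$-structure twisted by Frobenius, then $\xi\mapsto\varphi\xi$ is a bijection $\cM(S)\to\cM(S')$. By \cite[Theorems 6.4.1 and 7.2.3]{SW}, $\cM$ is the Drinfel'd tower at infinite level, and $\xi\mapsto\varphi\xi$ is its Weil descent datum. An element $\sigma$ of the Weil group $W_{\QQ_p}$ which induces the $|\sigma|$-th power of Frobenius acts on $\cM(C)$ by $\sigma\varphi^{-|\sigma|}$.

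Suppose that $x_0\in\VV(C)$ is such that $\xi_0(v)=vx_0$ belongs to $\cM(C)$. This means that $Fx_0$ is the rational Tate module of a Lubin-Tate group for $F$. We scale $\tau$ so that $t=x_0\wedge\tau x_0$ generates $\ZZ_p(1)$. Let $F_\infty$ be the completed maximal abelian extension of $F$. By Lubin-Tate theory (\cite{Fa}, \cite[II.2]{FS}), the point $x_0$ identifies $\VV^*$ with $\Spa F_\infty^\flat$, and
\begin{equation}\label{eq:LT}
\sigma\varphi^{-|\sigma|}(x_0)=r(\sigma)x_0\qquad(\sigma\in W_F)
\end{equation}
for an isomorphism $r\colon W_F^{\mathrm{ab}}\to F^\times$ with $\Nm r(\sigma)=p^{-|\sigma|}\chi_{\mathrm{cyc}}(\sigma)$.

We may therefore regard $h\in\RR_A(F_\infty)$ as a function on $\VV^*$, with values $h(x)\in\RR_A(S)$ for $x\in\VV^*(S)$. The operator $\sigma\varphi^{-|\sigma|}$ sends $h$ to $x\mapsto h(r(\sigma)x)$.

\section{Shimura curves}\label{sec:sh}

\subsection{The tower and its CM points}
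Assume from now on that $p$ does not split in $K$. Let $B$ be a definite quaternion algebra over $\QQ$ which is split at $p$ and into which $K$ embeds. Let $\cB$ be obtained from $B$ by changing the invariants at $p$ and $\infty$, and fix an embedding $K\subset\cB$. We identify $\cB_p$ with $D$ and take $F=K_p$. We also fix $F\subset L$. Hats denote finite adeles, and a superscript $(p)$ omits the component at $p$.

Let $U^p\subset\widehat\cB^{(p)\times}$ be a neat compact open subgroup. Let $X_\infty/\QQ$ be the limit of the Shimura curves for $\cB^\times$ of tame level $U^p$ and arbitrary level at $p$. The group $D^\times$ acts on it on the right. Let $z_0$ be the CM point given by a fixed point of $K^\times$ in $\mathbb{C}\setminus\mathbb{R}$. Its translates $z_0g$ are indexed by
\[
\cG=K^\times\backslash\widehat K^\times/(U^p\cap\widehat K^\times).
\]
There are two usual canonical models, exchanged by $g\mapsto\bar g^{-1}$. We choose the model and the fixed point so that $\sigma z_0=z_0\rec(\sigma)$, where $\rec\colon G_K\to\cG$ sends arithmetic Frobenius elements to uniformizers. The Eichler-Shimura relation on $H^1$ then reads
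\begin{equation}\label{eq:ES}
\mathrm{Fr}_\ell^2-T_\ell\,\mathrm{Fr}_\ell+\ell S_\ell=0,
\end{equation}
where $\mathrm{Fr}_\ell$ is a geometric Frobenius. Here and below, $\ell$ avoids a fixed finite set of bad primes.

\subsection{$p$-adic uniformization}
Identify $\widehat B^{(p)}$ with $\widehat\cB^{(p)}$, and $B_p$ with $\End_{\QQ_p}(F)$.

\begin{thm}[\v{C}erednik-Drinfel'd]\label{thm:CD}
There is an isomorphism of diamonds
\[
X_{\infty,\Qu}\cong B^\times\backslash\bigl(\cM\times\widehat B^{(p)\times}/U^p\bigr),\qquad b\cdot(\xi,g)=(\xi b^{-1},bg).
\]
It respects the Weil descent data and the Hecke action as $U^p$ varies, and $d\in D^\times$ acts by $[\xi,g]d=[d^{-1}\xi,g]$.
\end{thm}
\begin{proof}
See \cite[III.5]{BC}, \cite[Chapter 6]{RZ} and \cite[Section 6]{Sch2}.
\end{proof}

\begin{lemma}
The identifications can be chosen so that $K\subset B$ acts on $F$ by multiplication and $z_0=[\xi_0,1]$, with $\xi_0(v)=vx_0$.
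\end{lemma}
\begin{proof}
In the limit over $U^p$ write $z_0=[\xi,g]$. This point is fixed by every $a\in K^\times$. Hence $b=gag^{-1}$ lies in $B^\times$ and $a\xi=\xi b$. In particular the image of $\xi$ is an $F$-line $Fx_0$, so $\xi=\xi_0\gamma$ with $\gamma\in\GL(F)$. Now conjugate the two identifications by $g$ and $\gamma$.
\end{proof}

By \eqref{eq:LT} we get $\rec(\sigma)=r(\sigma)^{-1}$ on $W_F$. This is the Lubin-Tate description of the Artin map, in agreement with our choice of model.

By neatness, the groups $B^\times\cap gU^pg^{-1}$ are torsion free modulo their centre $\QQ^\times\cap U^p$. So the profinite group $D^\times/(\QQ^\times\cap U^p)$ acts freely on $X_\infty$. Let $T$ be the image of $F^\times$ in this group, and put
\[
X_T=X_\infty/T,\qquad X=X_\infty/D^\times .
\]
Then $X$ is a smooth projective curve, and $X_T$ is a limit of finite \'etale covers of $X$. The geometric components of $X_\infty$ are separated by the reduced norm, so $X_T$ has finitely many of them. The group $T$ is an open subgroup of $\cG$. The images of the points $z_0g$ form a closed point $Z$ of $X_{T,K}$. Its residue field $H$ has Galois group $\cG/T$ over $K$, and the prime above $p$ splits completely in $H$.

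\subsection{Modular forms and characters}
Let $f=\sum a_mq^m$ be a cuspidal newform of weight $k=n+2\geq2$ and character $\varepsilon_f$. Let $V$ be the absolutely irreducible $L$-representation of $G_\QQ$ on which arithmetic Frobenius at $\ell$ has trace $a_\ell$ and determinant $\varepsilon_f(\ell)\ell^{k-1}$. Let $\psi$ be the continuous character of $\widehat\QQ^\times/\QQ^\times$ sending a uniformizer at $\ell$ to $\varepsilon_f(\ell)\ell^n$. Its component $\psi_p$ equals $a^{-n}$ near $1$. We take $U^p$ small enough that $\psi$ is trivial on its central elements. For a Hecke module $M$, we write $M[f]$ for the subspace where $T_\ell=a_\ell$ and $S_\ell=\varepsilon_f(\ell)\ell^n$.

Let $\alpha$ be an eigenvalue of $\varphi$ on $\Dcris(V^\vee)$. By local-global compatibility, these are the numbers $\alpha$ of the introduction. The eigenspace is a line, since weak admissibility prevents $\varphi$ from being scalar on a two-dimensional $\Dcris(V^\vee)$. The weights of $V^\vee$ are at most $0$, so this line is $\Hom_{G_{\QQ_p}}(V,E)$. Fix a generator
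\[
\iota\colon V\to E,
\]
and put $\delta(a)=\alpha^{v_p(a)}$ for $a\in\QQ_p^\times$.

\begin{df}
A \emph{global character} is a continuous $\chi\colon\cG\to A^\times$ which restricts to $\psi^{-1}$ on $\widehat\QQ^\times$. A \emph{local character} is a continuous $\chi\colon F^\times\to A^\times$ which restricts to $\psi_p^{-1}$ on $\QQ_p^\times$. In both cases we put
\[
\eta(a)=\chi(a)\,\delta(\Nm a)\qquad(a\in F^\times).
\]
\end{df}

We view $\chi$ as a Galois character through $\rec$. Local characters factor through $T$, and they are parametrized by a finite union of open discs. We call $\chi$ \emph{generic} if it is the tautological character over an affinoid open of this space. Every local character is a base change of a generic one.

Let $\LL_\chi$ be the local system on $X_T$ whose sections are the $A$-valued functions $y$ on $X_\infty$ with $y(za)=\chi(a)^{-1}y(z)$ for $a\in T$.

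\section{$(\varphi,\Gamma)$-modules}\label{sec:phi}

For a finite extension $F'$ of $\QQ_p$, let $\cR_{F',A}\subset\RR_A(C)$ be the cyclotomic Robba ring. It is formed with $\pi=[\zeta]-1$, where $\log[\zeta]=t$. We write $\cD(M)$ for the $(\varphi,\Gamma)$-module of a representation $M$. We use two general facts.
\begin{enumerate}
\item[(a)] Extension of scalars to $\RR_A(C)$ is fully faithful, from $(\varphi,\Gamma)$-modules over $\cR_{F',A}$ to $\varphi$-modules with an action of $G_{F'}$. It sends $\cD(M)$ to $M\otimes_A\RR_A(C)$. See \cite{KP} and \cite[Section 5.1]{EGH}.
\item[(b)] The cohomology of a $(\varphi,\Gamma)$-module is computed by a perfect complex in degrees $0,1,2$, compatibly with base change and with Galois cohomology. Tate duality and the Euler characteristic formula hold. See \cite{KPX}.
\end{enumerate}

\subsection{Cocycles}
Let $\cD^-$ be the module of rank one with a $\Gamma$-invariant basis on which $\varphi$ acts by $\alpha^{-1}$. By (a), $\iota$ is a morphism $\cD(V)\to\cD^-$. For a local character $\chi$, put $\cD^-_\chi=\cD^-\otimes\cD(\chi)$, a module over $\cR_{F,A}$. Then $\iota$ induces
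\[
\partial_p\colon H^1(F,V\otimes\chi)\to H^1(\cD^-_\chi).
\]

\begin{lemma}\label{lem:bc}
The module $H^1(\cD^-_\chi)$ commutes with base change in $A$. For generic $\chi$ it has rank $2$.
\end{lemma}
\begin{proof}
At every point, the two Sen weights of $(\cD^-_\chi)^\vee(1)$ have sum $n+2>0$. A module of rank one with a nonzero invariant has integral weights $\leq0$. So $H^2(\cD^-_\chi)=0$ by duality, and base change follows from (b). The Euler characteristic formula gives the rank, since $H^0$ vanishes wherever the weights are not integers.
\end{proof}

Let $u\in H^1(\cD^-_\chi)$ be the class of an extension $0\to\cD^-_\chi\to\cD_u\to\cR_{F,A}\to0$, and choose a lift $e$ of $1$. Extend scalars to $\RR_A(F_\infty)$, and let $a=r(\sigma)\in F^\times$ act as $\sigma\varphi^{-|\sigma|}$. Then $\cD^-_\chi$ acquires a basis $\mathbf n$ with $\varphi\mathbf n=\alpha^{-1}\mathbf n$ and $a\mathbf n=\eta(a)^{-1}\mathbf n$. Define functions $c_\varphi$ and $c_a$ on $\VV^*$ by
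\[
\varphi e=e+c_\varphi\mathbf n,\qquad ae=e+c_a\mathbf n .
\]
For $x\in\VV^*(S)$, consider the affine transformations of $\RR_A(S)$:
\[
\Phi_x(y)=c_\varphi(x)+\alpha^{-1}\varphi(y),\qquad [a]_x(y)=c_a(x)+\eta(a)^{-1}y .
\]
The cocycle relations say that
\begin{equation}\label{eq:cocycle}
[a'a]_x=[a]_x\circ[a']_{ax},\qquad \Phi_x\circ[a]_x=[a]_x\circ\Phi_{ax}.
\end{equation}

Let $\cT^0(u)$ be the set of $\varphi$-invariant lifts $e+y\mathbf n$ of $1$ over $\RR_A(C)$, that is, the set of fixed points of $\Phi_{x_0}$. By Lemma~\ref{lem:BC} it is a torsor under $E\ho\chi$. An element $\sigma\in W_F$ acts on it by
\begin{equation}\label{eq:weil}
y\mapsto[r(\sigma)]_{x_0}\bigl(\sigma\varphi^{-|\sigma|}y\bigr).
\end{equation}

\begin{lemma}\label{lem:inj}
The $A$-linear map $H^1(\cD^-_\chi)\to H^1(W_F,E\ho\chi)$ given by $u\mapsto\cT^0(u)$ is injective. Its composite with $\partial_p$ is the map induced by $\iota\colon V\to E$.
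\end{lemma}
\begin{proof}
A point of $\cT^0(u)$ fixed by $W_F$ is fixed by $G_F$, by continuity. By (a) it gives a splitting of $\cD_u$. The second assertion is functoriality.
\end{proof}

\subsection{Analyticity}
The following result allows us to integrate against unbounded distributions.

\begin{prop}\label{prop:an}
For every $\xi\in\cM(S)$, the functions $v\mapsto c_\varphi(\xi v)$ and $(a,v)\mapsto c_a(\xi v)$ are pro-analytic, for $a\in F^\times$ and $v\in F\setminus0$.
\end{prop}
\begin{proof}
Call $h\in\RR_A(F_\infty)$ \emph{regular} if $v\mapsto h(\xi v)$ is pro-analytic. Regular elements form a ring. Inverses, exponentials and logarithms of regular elements are regular when they are defined, because these operations are analytic in a Banach algebra.

We first note that $v\mapsto h(\xi v)$ is continuous for every $h$. Indeed, a Lubin-Tate coordinate identifies $\VV(S)$ with $R^{\circ\circ}$ under a formal group law. The coordinate of $\xi v$ is continuous in $v$, and its absolute value, as a function on $S$, is locally constant in $v$. So locally in $v$ we can normalize the norm of $R$ so that all the maps $\xi v\colon F_\infty^\flat\to R$ are isometric. The claim follows by approximating $h$ by finite sums of Teichm\"uller elements.

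\emph{Step 1: if $F'\subset F_\infty$ is finite over $\QQ_p$, all elements of $\cR_{F',A}$ are regular.} The function $t(\xi v)=\xi v\wedge\tau\xi v$ is a quadratic form in the coordinates $v_1,v_2$ of $v$. The map $\log[\,\cdot\,]\colon1+R^{\circ\circ}\to\BB(S)^{\varphi=p}$ is a $\QQ_p$-linear isomorphism. Hence
\[
[\zeta](\xi v)=[\zeta_1]^{v_1^2}[\zeta_2]^{v_1v_2}[\zeta_3]^{v_2^2}
\]
for some $\zeta_i\in1+R^{\circ\circ}$. A continuous character of $\QQ_p$ with values in a Banach algebra is locally analytic, so $\pi$ is regular. On a given annulus and a small disc around $v'$ we have $\pi(\xi v)=\pi(\xi v')(1+w(v))$, with $w$ analytic of norm less than $1$. Laurent series in $\pi$ therefore converge in the space of analytic functions on that disc. This settles $F'=\QQ_p$. In general, $\cR_{F',A}$ is generated over $\cR_{\QQ_p,A}$ by a root of a monic polynomial whose derivative at that root is a unit. The root depends continuously on $v$, so it is regular by the implicit function theorem.

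\emph{Step 2: one overconvergent period.} Let $\nu=r/\bar r\colon G_F\to\cO_L^\times$. Let $\mathbf A^\dagger$ be the ring of integral overconvergent periods of \cite{CC}, and let $H_{F'}\subset G_{F'}$ be the kernel of the cyclotomic character. By the main theorem of \cite{CC} there is a unit $\Omega$ of $\mathbf A^\dagger\otimes_{\ZZ_p}\cO_L$ with $\sigma\Omega=\nu(\sigma)\Omega$ for $\sigma\in H_F$. It lies in $\RR_L(F_\infty)$. We claim that it is regular.

Choose $0\neq d\in D\otimes L$ with $a^{-1}da=(a/\bar a)d$ for all $a\in F^\times$, where the scalar $a/\bar a$ is taken in $L$. Put $y(x)=x\wedge dx$. This is a nonzero quadratic function of $x$, so it is regular. By \eqref{eq:LT}, $y/t$ is fixed by $\varphi$ and transforms by $\nu$ under $G_F$. So $\nu^{-1}$ is crystalline and $y/t$ gives a generator of $\Dcris(\nu^{-1})$, while $\Omega$ gives a basis of $\cD(\nu^{-1})$. By \cite[Section 3]{Be}, $\Dcris$ of a crystalline representation generates its $(\varphi,\Gamma)$-module after inverting $t$. Therefore $t^i\Omega\in\cR_{F,L}\cdot y$ for some $i$, and $t^i\Omega$ is regular. The element $t$ is a unit on all circles outside a discrete set of radii, so $v\mapsto\Omega(\xi v)$ is locally analytic on these circles. The algebra $\BB_I$ is closed in the product of the algebras of its two boundary circles. Hence $\Omega$ is regular.

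\emph{Step 3: the module $\cD^-_\chi$.} There is $w\in A$ with $\chi=\exp(w\log\nu)$ on an open subgroup of $H_F$. Take $m$ large. Choose a finite extension $F'\subset F_\infty$ of $F$ such that this formula holds on $H_{F'}$, and such that $\nu\equiv1\pmod{p^m}$ there. Then $\Omega$ is congruent modulo $p^m$ to a unit $\Omega'$ of $\mathbf A_{F'}^\dagger\otimes\cO_L$. Put
\[
z=\log(\Omega/\Omega')\in p^m\mathbf A^\dagger\otimes\cO_L,\qquad\Omega_\chi=\exp(-wz).
\]
An element of $p^m\mathbf A^\dagger$ has norm at most $|p|^{m-1}$ on all annuli close enough to the boundary. So both series converge, and $\Omega_\chi$ is a regular unit.

We have $\sigma z=z+\log\nu(\sigma)$ on $H_{F'}$, so $\Omega_\chi\mathbf n$ is fixed by $H_{F'}$. So are $\varphi z-z$ and $\sigma z-z$ for $\sigma\in G_{F'}$, which therefore lie in $p^m\mathbf A_{F'}^\dagger\otimes\cO_L$. It follows that $\cR_{F',A}\,\Omega_\chi\mathbf n$ is a $(\varphi,\Gamma)$-module. By (a) it equals $\cD^-_\chi\otimes\cR_{F',A}$. Together with Step~1, this shows that $h$ is regular whenever $h\mathbf n\in\cD^-_\chi$. In particular $c_\varphi$ is regular, and so is $c_a$ for $a\in\cO_F\setminus0$.

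\emph{Step 4: the variable $a$.} A unit $a$ acts on $e$ through $\Gamma$, and the action of $\Gamma$ is locally analytic on each closed annulus \cite[Section 2.2]{KPX}. So $c_a=h_a\Omega_\chi$ with $h_a\in\cR_{F',A}$, and on each annulus $h_a$ is locally a convergent power series in two coordinates $a_1,a_2$ of $a$. Step~1, with $A\langle a_1,a_2\rangle$ in place of $A$, gives joint analyticity for $a\in\cO_F^\times$. The general case follows from \eqref{eq:cocycle}.
\end{proof}

\section{The cohomology of $X_T$}\label{sec:coh}

In this section $(Y,\LL)$ is one of the following:
\begin{enumerate}
\item $Y=X_T$ and $\LL=\LL_\chi$ with $\chi$ generic;
\item $Y=X_T$ or $Y=X$, and $\LL$ comes from a finite-dimensional $L$-representation of the Galois group of $X_\infty/Y$.
\end{enumerate}
The cohomology of $Y$ and of $Y_{\Qb}$ in degrees $0$ and $1$ is continuous cohomology of fundamental groups. On the diamond $Y_C$ we use the v-topology.

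In case (1) the geometric monodromy contains the elements $a\in F^\times$ of norm one. If such an $a$ has infinite order, then $\chi(a)-1$ is not a zero divisor in $A$, and it generates a closed ideal. Hence $H^0(Y_{\Qb},\LL)=0$, and the coboundaries are closed in the space of cocycles. They are also closed in case (2), being of finite dimension. So $\mathcal H=H^1(Y_{\Qb},\LL)$ is a Banach space.

\begin{lemma}\label{lem:comp}
For $i=0,1$ we have $H^i(Y_{\Qb},\LL)\ho_LE\cong H^i(Y_C,\LL\ho\EE)$, compatibly with $G_{\QQ_p}$ and the Hecke operators.
\end{lemma}
\begin{proof}
Since the coboundaries are closed, the left-hand side is the cohomology of the Banach local system $\LL\ho\underline E$. We show that $\LL\ho\underline E\to\LL\ho\EE$ is an isomorphism on cohomology in all degrees. By Lemma~\ref{lem:BC}(2) it is enough to treat $\LL\ho\underline C\to\LL\ho\widehat\cO$.

The primitive comparison theorem \cite[Theorem 5.1]{Sch1} says that, for an $\mathbb{F}_p$-local system $M$ on a proper smooth curve over $C$, the map $M\otimes\underline{\cO_C/p}\to M\otimes\cO^+/p$ is an almost isomorphism on cohomology. By d\'evissage and filtered colimits, the same holds on $Y_C$ for the reduction modulo $p^m$ of a lattice in $\LL$. Take the derived limit over $m$ and invert $p$.
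\end{proof}

\begin{prop}\label{prop:global}
The map
\[
\iota\colon H^1(Y,V\otimes\LL)[f]\to H^1(Y_C,\LL\ho\EE)[f]^{W_{\QQ_p}}
\]
is injective. It is bijective if $H^0(Y_{\Qb},\LL)=0$.
\end{prop}
\begin{proof}
The operator $\Theta=T_\ell^2-(\ell+1)^2S_\ell$ kills all functions on the set of geometric components of $X_\infty$. On $f$-eigenspaces it is a nonzero scalar, by Deligne's bound. By inflation-restriction, $\Theta$ kills the kernel of the pull-back from $\mathcal H$ to the cohomology of $X_{\infty,\Qb}$. So this pull-back is injective on $\mathcal H[f]$. As $\LL$ is constant on $X_\infty$, relation \eqref{eq:ES} holds on $\mathcal H[f]$.

By Chebotarev's theorem, each $\sigma\in G_\QQ$ satisfies on $\mathcal H[f]$ its characteristic polynomial on $V^\vee$. By \cite{BLR}, the quotient of $L[G_\QQ]$ by these relations is $\End(V^\vee)$. Hence $\mathcal H[f]=V^\vee\otimes J$, for a Banach space $J$ with trivial Galois action. By Lemma~\ref{lem:comp} the target of our map is
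\[
J\ho(V^\vee\otimes E)^{W_{\QQ_p}}=J\otimes\iota ,
\]
and $\iota$ identifies $(V\otimes\mathcal H[f])^{G_\QQ}=J$ with it.

It remains to study the restriction map $H^1(Y,V\otimes\LL)\to(V\otimes\mathcal H)^{G_\QQ}$. Its kernel is killed by $\Theta$, which proves injectivity. If $H^0(Y_{\Qb},\LL)=0$, the restriction map is bijective. Indeed, a geometric cocycle $c$ with invariant class extends uniquely: one lets $c(\sigma)$ be the vector whose coboundary is $\sigma c-c$. This is continuous in $\sigma$ because the coboundary map is a closed embedding.
\end{proof}

\section{The anti-cyclotomic $p$-adic $L$-function}\label{sec:L}

Let $\cA$ be the space of locally analytic functions $s\colon F\setminus0\to L$ such that
\[
s(av)=\delta(a)^2\psi_p(a)^{-1}s(v)\qquad(a\in\QQ_p^\times).
\]
The group $\GL(F)$ acts on it by $(\gamma s)(v)=\delta(\det\gamma)s(\gamma^{-1}v)$. For every local character, $\eta$ belongs to $\cA\ho A$.

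\begin{df}
A \emph{distribution attached to $(f,\alpha)$} is a nonzero family $\mu=(\mu_g)$ of continuous linear forms on $\cA$, indexed by $g\in\widehat B^{(p)\times}/U^p$, such that
\[
\mu_{bg}(bs)=\mu_g(s)\quad(b\in B^\times),\qquad T_\ell\mu=a_\ell\mu,\qquad S_\ell\mu=\varepsilon_f(\ell)\ell^n\mu .
\]
\end{df}

Suppose that $f$ transfers to $B^\times$, that $U^p$ is small enough and that $v_p(\alpha)<k-1$. Then such a $\mu$ exists. The Jacquet-Langlands correspondence provides it on locally polynomial functions, and it extends by the theorem of Amice-V\'elu and Vishik (see \cite{Te,Em}). We fix any $\mu$ for the rest of the paper.

\begin{df}
For a global character $\chi$, put
\[
L_p(\chi)=\sum_{g\in\cG/T}\chi(g)\,\mu_g(\eta)\in A,
\]
where the representatives $g$ are taken in $\widehat K^{(p)\times}$.
\end{df}

The terms do not depend on the representatives, because $a\in F^\times\subset\GL(F)$ acts on $\eta$ by $\chi(a)^{-1}$.

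In the situation of \cite{BDIS,Mas}, take $K\subset\cB$ optimal for the Eichler order, and take $\mu_1$ to be Teitelbaum's distribution. Write $\chi=\chi_{\mathrm{cyc}}^{-n/2}\chi^{\mathrm{ac}}$ with $\chi^{\mathrm{ac}}$ anti-cyclotomic. Then $\eta(v)=\Nm(v)^{n/2}\chi^{\mathrm{ac}}(v)$, and $\Nm(v)$ is a multiple of the quadratic polynomial attached to the embedding. So $L_p(\chi)$ is their integral $\int\chi^{\mathrm{ac}}d\mu_{f,K}$, up to a nonzero constant and the choice of a base point and an orientation. The points $s=j+1$ in \eqref{eq:masdeu} are to be read as characters with $\eta(v)=v^j\bar v^{n-j}$.

\section{A torsor}\label{sec:torsor}

Fix a local character $\chi$ and a class $u\in H^1(\cD^-_\chi)$, with a cocycle $(c_\varphi,c_a)$ as in Section~\ref{sec:phi}.

\subsection{Construction}
For $\xi\in\cM(S)$, let $\cP(\xi)$ be the set of pro-analytic functions $s\colon F\setminus0\to\RR_A(S)$ such that
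\begin{equation}\label{eq:hom}
s(v)=[a]_{\xi v}\bigl(s(av)\bigr)\qquad\text{for all }a\in\QQ_p^\times .
\end{equation}
This set is not empty. Choose a locally analytic $b\colon F\setminus0\to\QQ_p^\times$ with $b(av)=a^{-1}b(v)$. Then $s(v)=c_{b(v)}(\xi v)$ satisfies \eqref{eq:hom} by \eqref{eq:cocycle}, and it is pro-analytic by Proposition~\ref{prop:an}. For the same reasons, the formula $(\Phi s)(v)=\Phi_{\xi v}(s(v))$ defines an operator $\Phi$ on $\cP(\xi)$.

The set $\cP(\xi)$ is a torsor under the group of pro-analytic functions with the homogeneity that defines $\cA$. Applying $\mu_g$ on each annulus maps this group to $\RR_A(S)$, compatibly with $\varphi$. Push $\cP(\xi)$ out along this map. We obtain an $\RR_A(S)$-torsor with an affine operator $\Phi$, whose linear part is $\alpha^{-1}\varphi$. Let $\cT(\xi,g)$ be its set of fixed points. By Lemma~\ref{lem:BC}(1), after sheafification this is a torsor under $\EE\ho A$ on $\cM\times\widehat B^{(p)\times}/U^p$.

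\begin{prop}\label{prop:torsor}
This torsor descends to an $\LL_\chi\ho\EE$-torsor $\cT(u)$ on $X_{T,\Qu}$, with a Weil descent datum. Its class depends $A$-linearly on $u$, commutes with base change in $A$, and lies in the $f$-eigenspace.
\end{prop}
\begin{proof}
Pull back a section of $\LL_\chi\ho\EE$ and multiply it by the locally constant function $\delta(\det\xi/t)$. By Theorem~\ref{thm:CD}, this identifies sections with $\EE\ho A$-valued functions $y$ such that
\begin{equation}\label{eq:sections}
y(\xi b^{-1},bg)=\delta(\det b)^{-1}y(\xi,g),\qquad y(\xi,g)=\eta(a)^{-1}y(a\xi,g)
\end{equation}
for $b\in B^\times$ and $a\in F^\times$. Since $\det\varphi\xi=p\det\xi$, the Weil descent datum becomes multiplication by $\alpha$, which on $\EE$ is $\varphi$.

There are three corresponding families of bijections:
\begin{enumerate}
\item[(i)] for $\gamma\in\GL(F)$, the map $\cP(\xi)\to\cP(\xi\gamma^{-1})$ given by $s\mapsto s\circ\gamma^{-1}$;
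\item[(ii)] for $a\in F^\times$, the map $\cP(a\xi)\to\cP(\xi)$ sending $s$ to $v\mapsto[a]_{\xi v}(s(v))$;
\item[(iii)] the map $\cP(\xi)\to\cP(\varphi\xi)$ given by $s\mapsto\varphi\circ s$.
\end{enumerate}
The map (ii) preserves \eqref{eq:hom} by \eqref{eq:cocycle}, because $a$ commutes with $\QQ_p^\times$. By the joint analyticity in Proposition~\ref{prop:an}, it is also defined when $a$ is a continuous function on $S$. For (iii), note that the point $\varphi x\in\VV^*(S')$ is the composite of $x\colon F_\infty^\flat\to R$ with Frobenius. So $h(\varphi x)=\varphi(h(x))$ for every $h$.

By \eqref{eq:cocycle}, these maps respect the group laws and commute with each other and with $\Phi$. We have $\mu_{bg}(s\circ b^{-1})=\delta(\det b)^{-1}\mu_g(s)$ for $b\in B^\times$. Hence the maps pass to the push-outs, where their linear parts are $\delta(\det b)^{-1}$, $\eta(a)^{-1}$ and $\varphi$. This is what \eqref{eq:sections} requires. Finally, \eqref{eq:hom} says that for $a\in\QQ_p^\times$, map (i) for $\gamma=a^{-1}$ followed by map (ii) for $a$ is the identity. So the kernel $\QQ^\times\cap U^p$ of the action of $B^\times\times F^\times$ acts trivially on the torsor. The quotient group acts freely, and the torsor descends.

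The construction is linear in the cocycle and commutes with base change. If the cocycle is the coboundary of $h\mathbf n\in\cD^-_\chi$, then $s(v)=-h(\xi v)$ is pro-analytic by Step~3 in the proof of Proposition~\ref{prop:an}. It is fixed by $\Phi$ and by (i)--(iii), so it trivializes the torsor. Hence the class depends only on $u$. The Hecke operators act only on $g$, and push-out is linear in $\mu_g$. So $\cT(u)$ has the Hecke eigenvalues of $\mu$.
\end{proof}

\subsection{The fibers at CM points}
Let $\gamma\in\GL(F)$ and $z=[\xi_0\gamma^{-1},g]$. By \eqref{eq:LT} we have $\sigma z=z\,r(\sigma)^{-1}$ for $\sigma\in W_F$. So the image of $z$ in $X_T$ is rational over $F$, and evaluation at $z$ identifies the stalk of $\LL_\chi$ with $\chi$.

\begin{prop}\label{prop:fiber}
In $H^1(W_F,E\ho\chi)$, the class of the fiber of $\cT(u)$ at $z$ is $\mu_g(\gamma\eta)$ times the class of $\cT^0(u)$.
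\end{prop}
\begin{proof}
For $x\in F^\times x_0$ let $\xi_x(v)=vx$. A nonzero vector $v$ is also an element of the group $F^\times$. So for $y\in\RR_A(C)$ we may put
\[
s_y(v)=[v]_x^{-1}(y)=\eta(v)\bigl(y-c_v(x)\bigr).
\]
This is pro-analytic in $v$, by Proposition~\ref{prop:an}. As $F^\times$ is commutative, \eqref{eq:cocycle} gives
\[
[a]_{vx}[av]_x^{-1}=[v]_x^{-1},\qquad
\Phi_{vx}[v]_x^{-1}=[v]_x^{-1}\Phi_x,\qquad
[a]_{vx}[v]_{ax}^{-1}=[v]_x^{-1}[a]_x .
\]
The first identity shows that $s_y\in\cP(\xi_x)$. The second shows that $y\mapsto s_y$ carries $\Phi_x$ to $\Phi$. The third shows that it carries $[a]_x$ to the map (ii).

An element $\sigma\in W_F$ acts on $\cP(\xi_0)$ by $\sigma\varphi^{-|\sigma|}$ followed by (ii) for $a=r(\sigma)$. This corresponds to \eqref{eq:weil}. Hence $y\mapsto s_y\circ\gamma^{-1}$ induces a $W_F$-equivariant affine map from $\cT^0(u)$ to $\cT(\xi_0\gamma^{-1},g)$. Its linear part is multiplication by $\mu_g(\eta\circ\gamma^{-1})$. Removing the factor $\delta(\det\gamma)^{-1}$ introduced before \eqref{eq:sections} turns this into $\mu_g(\gamma\eta)$.
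\end{proof}

\section{Geometric interpretation of $L_p$}\label{sec:main}

\subsection{The Abel-Jacobi map and the main theorem}
Let $\chi$ be a global character. The function $z_0g\mapsto\chi(g)^{-1}$ identifies the restriction of $\LL_\chi$ to $Z$ with the Galois character $\chi$. Let $Z_\chi$ be the cycle $Z$ together with this identification.

\begin{df}
For $\omega\in H^1(X_T,V\otimes\LL_\chi)$, put
\[
\AJ(Z_\chi)(\omega)=\cores_{H/K}(\omega|_Z)\in H^1(K,V\otimes\chi).
\]
\end{df}

This extends the usual definition. Let $\LL$ have finite rank on the curve $X$, with no geometric invariants. By Poincar\'e duality, a class $\omega\in H^1(X,V\otimes\LL)$ is a Galois equivariant map $H^1(X_{\Qb},\LL^\vee(1))\to V$. Let $c$ be a section of $\LL^\vee\otimes\chi$ over $Z$. Its \'etale Abel-Jacobi image is its Gysin class in
\[
H^2(X_K,\LL^\vee(1)\otimes\chi)=H^1\bigl(K,H^1(X_{\Qb},\LL^\vee(1))\otimes\chi\bigr).
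\]
By the projection formula, $\omega$ sends this class to $\cores_{H/K}\langle c,\omega|_Z\rangle$.

\begin{thm}\label{thm:main}
For local characters $\chi$ there are $A$-linear maps
\[
\omega\colon H^1(\cD^-_\chi)\to H^1(X_T,V\otimes\LL_\chi)[f],
\]
compatible with base change, such that $\iota\,\omega(u)$ is the class of $\cT(u)$. They are determined by these properties. For every global character $\chi$ and every $u\in H^1(\cD^-_\chi)$:
\[
\partial_p\bigl(\AJ(Z_\chi)(\omega(u))\bigr)=L_p(\chi)\cdot u .
\]
\end{thm}
\begin{proof}
Suppose first that $\chi$ is generic. By Proposition~\ref{prop:torsor}, the class of $\cT(u)$ on $X_{T,C}$ is a $W_{\QQ_p}$-invariant element of the $f$-eigenspace. By Proposition~\ref{prop:global} it equals $\iota\,\omega(u)$ for a unique $\omega(u)$. By Lemma~\ref{lem:comp}, $H^0(X_{T,C},\LL_\chi\ho\EE)=0$. So the isomorphism between the torsors $\iota\,\omega(u)$ and $\cT(u)$ is unique, and it is therefore $W_{\QQ_p}$-equivariant.

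Uniqueness shows that $\omega$ is linear and compatible with inclusions of affinoids. By Lemma~\ref{lem:bc} it extends uniquely to all local characters by base change, and the two equivariant torsors remain isomorphic. Now compare their fibers, using Proposition~\ref{prop:fiber} and Lemma~\ref{lem:inj}. We obtain
\begin{equation}\label{eq:point}
\partial_p\bigl(\omega(u)|_{[\xi_0\gamma^{-1},g]}\bigr)=\mu_g(\gamma\eta)\cdot u .
\end{equation}

Over $F$, the cycle $Z$ is the disjoint union of the images of the points $z_0g=[\xi_0,g]$, for $g\in\cG/T$. At $z_0g$, the identification defining $Z_\chi$ is $\chi(g)$ times evaluation. So the localization of $\AJ(Z_\chi)(\omega(u))$ at $p$ is $\sum_g\chi(g)\,\omega(u)|_{[\xi_0,g]}$. The formula follows from \eqref{eq:point} with $\gamma=1$.
\end{proof}

We write $\kappa(u)=\AJ(Z_\chi)(\omega(u))$. The theorem shows in particular that $L_p(\chi)$ annihilates the cokernel of $\partial_p$ on $H^1(K,V\otimes\chi)$.

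For the applications we assume $v_p(\alpha)<k-1$, so that $\cD(V)\to\cD^-$ is surjective. Let $\cD^+$ be its kernel. Write $\cR_F(\theta)$ for the module of rank one attached in \cite[Section 6.2]{KPX} to a character $\theta$ of $F^\times$, and put $\eta^c(a)=\eta(\bar a)$. For $L$-valued $\chi$ we then have
\begin{equation}\label{eq:pm}
\cD^-_\chi=\cR_F(\eta^{-1}),\qquad\cD^+_\chi=\cR_F(\eta^c)(1).
\end{equation}
We use the Bloch-Kato exponential for de Rham $(\varphi,\Gamma)$-modules, which is functorial and extends the classical one \cite{Na}.

\subsection{The exceptional zeros}
Let $k\geq3$. Call an $L$-valued character \emph{exceptional} if $\eta(a)=a^j\bar a^{n-j}$ with $0\leq j\leq n$. Such local characters exist exactly when $f$ is an unramified twist of the Steinberg representation at $p$, and we assume this here. Then $v_p(\alpha)=n/2$, and $\cA$ contains the homogeneous polynomials of degree $n$. Each $\mu_g$ kills them, being invariant under a Zariski dense subgroup of $\mathrm{SL}_2$. So $L_p(\chi)=0$ for exceptional $\chi$.

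Let $\lambda\colon\cG/\widehat\QQ^\times\to L$ be the homomorphism with $\lambda(a)=\log(a/\bar a)$ on $F^\times$. Put $\chi_\epsilon=\chi(1+\epsilon\lambda)$, where $\epsilon^2=0$. The derivative is defined by $L_p(\chi_\epsilon)=\epsilon L_p'(\chi)$.

Let $P$ be the space of homogeneous polynomials $h$ of degree $n$ in $x$ and $\varphi x$, with coefficients in $\Qu\otimes L$, such that $\varphi h=\alpha h$. Since $v_p(\alpha)=n/2$, it has dimension $n+1$ by the Dieudonn\'e-Manin theorem. Evaluation gives a map $\mathbf h\colon\VV\to\EE\otimes P^\vee$ with $\mathbf h(dx)=\rho(d)\mathbf h(x)$, where $\rho$ is the $n$-th symmetric power representation of $D^\times$. Let $\LL_n$ be the local system on $X$ defined like $\LL_\chi$, with $\rho\cdot(\delta\circ\nrd)^{-1}$ in place of $\chi$. On the curve of maximal level at $p$, it is the usual local system for forms of weight $k$.

For exceptional $\chi$ there is $0\neq h\in P$, unique up to a scalar, with $h(ax)=\eta(a)h(x)$ for $a\in F^\times$. It defines a projection $\LL_n\to\LL_\chi$ on $X_T$, and hence a section $\Delta_\chi$ of $\LL_n^\vee\otimes\chi$ over $Z$. At each CM point, $\Delta_\chi$ spans an eigenline for the complex multiplication. The cycles of \cite{Mas} are graphs of $K$-linear isogenies, so their classes in the fibers have components spanning these same lines. Thus the Abel-Jacobi image $\AJ(\Delta_\chi)$ is the $\chi$-component of the generalized Heegner class. For odd $k$ or ramified $p$ we take this as its definition, in the manner of \cite{Di,JLZ}.

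By (a) of Section~\ref{sec:phi}, $h\mathbf n$ belongs to $H^0(\cD^-_\chi)$, and it spans this group. Put
\[
u_\chi=h\mathbf n\cup o\in H^1(\cD^-_\chi),
\]
where $o\in H^1(F,L)$ is the unramified homomorphism $o(\sigma)=|\sigma|$. Under $\rec$ it corresponds to $v_p\circ\Nm$. The class $u_\chi$ is represented by $c_\varphi=-h$ and $c_a=-v_p(\Nm a)h$.

By \eqref{eq:pm} there is a nonzero map $\beta\colon\cD^+_\chi\to\cR_F(1)$, where $\cR_F(1)=\cD(L(1))$. It sends $H^1(\cD^+_\chi)$ to $F^\times\ho L$, on which $\lambda$ and $o$ are defined. Let $q\in H^1(\cD^+_\chi)$ be the coboundary of $h\mathbf n$. It spans the kernel of $H^1(\cD^+_\chi)\to H^1(F,V\otimes\chi)$.

\begin{lemma}\label{lem:der}
We have $\lambda(\beta q)=0$ and $o(\beta q)\neq0$. Suppose that $c\in H^1(F,V\otimes\chi_\epsilon)$ satisfies $\partial_pc=\epsilon\,b\,u_\chi$ with $b\in L$. Then $c$ modulo $\epsilon$ comes from some $y\in H^1(\cD^+_\chi)$, and $b=\lambda(\beta y)/o(\beta q)$ for every such $y$.
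\end{lemma}
\begin{proof}
The extension $\cD(V)$ has a class in $H^1(\QQ_p,\Hom(\cD^-,\cD^+))$, and $\Hom(\cD^-,\cD^+)=t^n\cR(1)$. The element $\beta q$ is the image of this class under a nonzero map $t^n\cR_F(1)\to\cR_F(1)$. Such a map is a multiple of the inclusion. So $\beta q\in\QQ_p^\times\ho L$, and $\lambda(\beta q)=0$. If $o(\beta q)$ were zero, the extension would split after inverting $t$, and $V$ would be crystalline. This is false for a Steinberg form.

Let $\cD'\subset\cD(V\otimes\chi_\epsilon)$ be the inverse image of $\epsilon\cD^-_\chi$. It is a fiber product, so the pair $(c,bu_\chi)$ lifts to $H^1(\cD')$. There is also an exact sequence
\[
0\to\epsilon\cD^+_\chi\to\cD'\to\cD^+_\chi\oplus\epsilon\cD^-_\chi\to0 .
\]
The lift maps to a pair $(y,bu_\chi)$, where $y$ maps to $c$ modulo $\epsilon$. The connecting homomorphism kills this pair. It is the cup product with $\lambda$ on the first summand, and with the class of $\cD(V)$ on the second. So $\lambda\cup y+b\,q\cup o=0$, that is, $\lambda\cup y=b\,o\cup q$. Apply $\beta$ and local class field theory. Since $\lambda(\beta q)=0$, the choice of $y$ does not matter.
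\end{proof}

The weights of $\cD^+_\chi$ are positive and those of $\cD^-_\chi$ are not. So $\beta$ identifies $\DdR(V\otimes\chi)/\Fil^0=\DdR(\cD^+_\chi)$ with $F\otimes L=L^2$. The space $H^1(\cD^+_\chi)$ has dimension $3$. Applying $\beta$ shows that it is spanned by $q$ and the image of the exponential. Hence each class in the kernel of $\partial_p$ has a Bloch-Kato logarithm. We write $\log_1$ and $\log_2$ for its components at the given embedding $F\subset L$ and at the conjugate one.

\begin{thm}\label{thm:exc}
There is a Galois equivariant surjection $\pr_f\colon H^1(X_{\Qb},\LL_n^\vee(1))\to V$ with the following property. For every exceptional global character $\chi$, put $z_\chi=\pr_f\AJ(\Delta_\chi)$. Then
\[
\kappa(u_\chi)=z_\chi,\qquad L_p'(\chi)=\frac{\log_1z_\chi-\log_2z_\chi}{o(\beta q)} .
\]
\end{thm}
\begin{proof}
The proof of Proposition~\ref{prop:torsor} does not use that $F^\times$ is commutative. Repeat it with $D^\times$ and $\rho$ in place of $F^\times$ and $\eta$, and with the polynomial cocycle
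\[
c_\varphi=-\mathbf h,\qquad c_d=-v_p(\nrd d)\,\mathbf h .
\]
This gives an $\LL_n\ho\EE$-torsor on $X$, whose image under each projection $h$ is the corresponding $\cT(u_\chi)$. As $n>0$, the system $\LL_n$ has no geometric invariants. By Proposition~\ref{prop:global}, the torsor comes from a class $\omega_f\in H^1(X,V\otimes\LL_n)[f]$. By the injectivity in the same proposition, $h$ sends $\omega_f$ to $\omega(u_\chi)$. Let $\pr_f$ be the map defined by $\omega_f$. Then $\kappa(u_\chi)=z_\chi$.

By Lemma~\ref{lem:bc}, $u_\chi$ lifts to some $\tilde u\in H^1(\cD^-_{\chi_\epsilon})$. Theorem~\ref{thm:main} gives $\partial_p\kappa(\tilde u)=\epsilon L_p'(\chi)u_\chi$. Apply Lemma~\ref{lem:der}, taking for $y$ the exponential of $\log z_\chi\in\DdR(\cD^+_\chi)$. Then $\beta y$ is the usual exponential of $(\log_1z_\chi,\log_2z_\chi)$. So $\lambda(\beta y)=\log_1z_\chi-\log_2z_\chi$, which proves the formula.

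It remains to see that $\omega_f\neq0$. Suppose otherwise, and take the local character with $\eta(v)=v^n$. Apply Lemma~\ref{lem:der} to the fibers \eqref{eq:point} of $\omega(\tilde u)$. It shows that every $\mu_g$ kills all translates of $v^n\log(v/\bar v)$ under $\GL(F)$. In an affine coordinate $x$ on $\mathbb{P}^1(\QQ_p)$, this says
\[
\int(x-z)^n\log\Bigl(\frac{x-z}{x-\bar z}\Bigr)\,d\mu_g(x)=0\qquad(z\in F\setminus\QQ_p).
\]
Locally the integral is a power series in the independent variables $z$ and $\bar z$. Differentiating $n+1$ times in $z$ gives $\int(z-x)^{-1}d\mu_g(x)=0$. This rigid analytic function then vanishes on the whole $p$-adic upper half plane. It determines $\mu_g$ \cite{Te}, so $\mu=0$, a contradiction.
\end{proof}

The two logarithms are the $p$-adic Abel-Jacobi images of the cycle and of its conjugate. So Theorem~\ref{thm:exc} is formula \eqref{eq:masdeu}, with the de Rham classes normalized through $\mu$ and $q$, as in \cite{BD}. We have not compared these normalizing constants with those of \cite{Mas}.

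\subsection{The other integers}
Let now $\chi$ be an $L$-valued global character with
\[
\eta(a)=a^j\bar a^{n-j}\eta_0(a),\qquad j\in\ZZ,
\]
where $\eta_0$ is locally constant and $\eta_0\neq1$. The last condition is automatic unless $f$ is Steinberg at $p$. We allow $k=2$.

\begin{cor}\label{cor:selmer}
\begin{enumerate}
\item Let $0\leq j\leq n$ and $u\neq0$. Then $\kappa(u)$ lies in the Bloch-Kato Selmer group $H^1_f(K,V\otimes\chi)$ if and only if $L_p(\chi)=0$.
\item Let $j<0$ or $j>n$. Let $e$ be a basis of the line $\DdR(\cD^-_\chi)/\Fil^0$, and put $u=\exp(e)$. If $L_p(\chi)\neq0$, then $\kappa(u)$ is a nonzero element of $H^1_f(K,V\otimes\chi)$, and
\[
\iota\bigl(\log\kappa(u)\bigr)=L_p(\chi)\,e .
\]
\end{enumerate}
\end{cor}
\begin{proof}
The representation $V\otimes\chi$ is pure of weight $-1$ at every place prime to $p$, so its local cohomology there vanishes. Only the condition at $p$ has to be checked.

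The number $\eta_0(p)=\alpha^2\psi_p(p)^{-1}p^{-n}$ has complex absolute value $1$ or $p$. So $\eta_0\neq|\Nm|_p^{-1}$. Together with $\eta_0\neq1$ and \eqref{eq:pm}, this shows that $1$ and $p^{-1}$ are not eigenvalues of $\varphi$ on $\Dcris(\cD^\pm_\chi)$. Hence $H^0$ and $H^2$ of both modules vanish, and the exponential maps are injective with image $H^1_f$. We get an exact sequence
\[
0\to M^+\to M\to M^-\to0,\qquad M=H^1(F,V\otimes\chi),\quad M^\pm=H^1(\cD^\pm_\chi),
\]
with $\dim M^\pm=2$. The subspaces $M_f^+$, $M_f$, $M_f^-$ also form an exact sequence. The weights of $\cD^-_\chi$ are $-j$ and $j-n$, and those of $\cD^+_\chi$ are $n+1-j$ and $j+1$. In case (1) this gives $M_f=M^+$, and we conclude by Theorem~\ref{thm:main}.

In case (2), both $M_f^+$ and $M_f^-$ are lines. The representation $V\otimes\mathrm{Ind}_K^\QQ\chi$ has an alternating pairing with values in $L(1)$. So $M$ carries a nondegenerate symmetric form, for which $M^+$ and $M_f$ are maximal isotropic. The localization $c$ of $\kappa(u)$ is isotropic, by global reciprocity. By Theorem~\ref{thm:main}, its image in $M^-$ is a nonzero element of $M^-_f$. So $c=c_f+c^+$ with $c_f\in M_f\setminus M^+$ and $c^+\in M^+$, and
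\[
0=\langle c,c\rangle=2\langle c_f,c^+\rangle .
\]
The linear form $\langle c_f,\cdot\rangle$ on the plane $M^+$ is nonzero and kills $M_f^+$. Hence $c^+\in M_f^+$, and $c\in M_f$. The formula for the logarithm follows from Theorem~\ref{thm:main} and the functoriality of the exponential.
\end{proof}

\section{Conclusion}\label{sec:concl}

Two hypotheses remain in Theorem~\ref{thm:main}. The first is that $p$ does not split in $K$. It is needed for the curve to have points with complex multiplication by $K$ at all. The second is that $f$ has finite slope, which is what provides the distribution $\mu$ and the module $\cD^-$. We have no result for forms of infinite slope.

The classes $\omega(u)$ depend only on the component of $\chi$ at $p$. They can therefore be restricted to CM points of any conductor prime to $p$, and one expects an Euler system. Kolyvagin's method should then show that, when $L_p(\chi)\neq0$, the Selmer groups of Corollary~\ref{cor:selmer} have dimension $0$ in case (1) and $1$ in case (2). We have not proved these upper bounds.

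Finally, the Bloch-Kato conjecture predicts that the Selmer classes of Corollary~\ref{cor:selmer}(2) are linear combinations of classes of algebraic cycles. Our construction obtains them from CM points on an infinite tower, and it does not produce such cycles.

\end{document}
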